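\documentclass[reqno]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Cat}[1]{\mathbf{Cat}_{\omega,#1}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\sk}{\operatorname{sk}}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{Cofibrant strict \texorpdfstring{$(\omega,p)$}{(omega,p)}-categories need not be free}
\author{Claude}
\date{Autonomous unpublished manuscript}

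\begin{abstract}
M\'etayer proved that every cofibrant strict $\omega$-category is free on a polygraph. We settle the corresponding question for strict $(\omega,p)$-categories, in the negative for every finite $p$. In fact, the cofibrant $(\omega,p)$-categories of dimension at most $n$ are all free if and only if $n\le\max(p,1)$. The failure persists up to weak equivalence. A retract of a finite free object may have no finite free replacement, and there is a finite poset with a cofibrant resolution of dimension $3$ but no polygraphic resolution of that dimension. We also prove that one extra dimension always suffices.
\end{abstract}

\maketitle

\section{Introduction}

This paper compares two notions of freeness for \emph{strict $(\omega,p)$-categories}, the strict $\omega$-categories whose cells of dimension greater than $p$ are invertible. The first is to be freely generated by a polygraph. The second is to be cofibrant in the folk model structure \cite{LMW,AM}, which amounts to being a retract of a freely generated object.

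When no cells are required to be invertible, the two notions agree by a theorem of M\'etayer \cite{Met}. Rewriting theory, however, mostly works with finite $p$. Guiraud and Malbos \cite{GM} resolve a category by a free $(\omega,1)$-category, and a $p$-category by a free $(\omega,p)$-category, and they use the size of these resolutions to define finiteness conditions and a dimension. They show that free $(\omega,p)$-categories are cofibrant, and leave the converse open:
\begin{center}
is every cofibrant $(\omega,p)$-category free on an $(\omega,p)$-polygraph?
\end{center}
We show that the answer is no for each finite $p$, and find the exact dimension in which it becomes so. The cofibrant $(\omega,p)$-categories of dimension at most $n$ are all free precisely when $n\le\max(p,1)$ (Theorem~\ref{thm:classification}).

One might hope that the difference is harmless, in that a cofibrant object can be traded for a weakly equivalent free one of the same size. There are two separate reasons why this is not so.

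The first reason is linear. Once $2$-cells are invertible, the endomorphisms of an identity $1$-cell form an abelian group, and whiskering can make it a module over a group ring. An idempotent matrix over that ring then cuts out a retract of a finite free object. Wall's finiteness obstruction \cite{Wall} can prevent this retract from being weakly equivalent to any finite free object (Theorem~\ref{thm:finite}).

The second reason is invisible to homology. Suppose that the composite cells between two objects form an acyclic $2$-complex with non-trivial fundamental group. To make this hom contractible by attaching cells, one follows Quillen's plus construction: $2$-cells kill the fundamental group, and $3$-cells kill the homology that has been created. If retracts are allowed, the second step can be replaced by the splitting of an idempotent, which saves a dimension. In this way we obtain a finite poset that has a cofibrant resolution of dimension $3$, but no free resolution of dimension $3$, even an infinite one (Theorem~\ref{thm:gap}). No more than one dimension can ever be saved (Theorem~\ref{thm:bound}).

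The closest earlier work concerns $p=0$, where the objects in question are crossed complexes \cite{BHS}. The distinction between free and projective crossed modules was studied by Ratcliffe \cite{Rat} and Dyer \cite{Dyer}, and the case $p=0$ of our first example should be regarded as classical in spirit. Acyclic $2$-complexes with finite fundamental group were applied to questions of dimension by Bestvina and Brady \cite{BB} and by Brady, Leary and Nucinkis \cite{BLN}; our second example carries that idea over to polygraphs. We also use the description of folk fibrations, and a lifting result for them, due to Fujii, Hoshino and Maehara \cite{FHM}.

\subsection*{Outline of the paper}
Section~\ref{sec:prelim} fixes notation and states the results that we quote. Section~\ref{sec:hom} studies the operation of replacing one hom of a free object. It allows us to raise the value of $p$, and to extract a relative cell complex from an arbitrary polygraph. The first example and the classification are in Section~\ref{sec:retracts}, and the second example is in Section~\ref{sec:poset}. The upper bound is proved in Section~\ref{sec:bound}.

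\section{Preliminaries}\label{sec:prelim}

All higher categories and functors are strict, except for the underlying $\infty$-category of a model category in Section~\ref{sec:bound}. A general reference is \cite{Book}.

\subsection{\texorpdfstring{$(\omega,p)$}{(omega,p)}-categories and polygraphs}
We write $x*_jy$ for composition along a $j$-cell, in diagrammatic order. For $0\le p\le\omega$, let $\Cat p$ be the category of $\omega$-categories in which each $k$-cell with $k>p$ is invertible for $*_{k-1}$. It is locally finitely presentable. The objects of $\Cat0$ are the $\omega$-groupoids, and those of $\Cat{p+1}$ are the categories enriched in $\Cat p$. The terminal object is denoted by $\pt$.

Let $\D^k\in\Cat p$ represent $k$-cells, and let $\partial\D^k$ represent parallel pairs of $(k-1)$-cells, with $\partial\D^0=\emptyset$. To \emph{attach $k$-cells} is to take a pushout in $\Cat p$ of a coproduct of copies of $\partial\D^k\to\D^k$.

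\begin{definition}
An object $F\in\Cat p$ is \emph{free} if it is the colimit of a sequence
\[
\emptyset=F^{(-1)}\to F^{(0)}\to F^{(1)}\to\cdots
\]
in which $F^{(k)}$ is obtained from $F^{(k-1)}$ by attaching $k$-cells. The attached cells are the \emph{generators}; together with their boundaries they form an \emph{$(\omega,p)$-polygraph}. If there are finitely many generators in total, then $F$ is \emph{finite free}.

An object has \emph{dimension at most $n$} if its cells of dimension greater than $n$ are identities.
\end{definition}

Two formal observations will be used throughout. First, the objects of dimension at most $n$ form a coreflective subcategory, whose coreflection $\sk_n$ discards the non-identity cells above dimension $n$. So they are closed under colimits, and $F^{(n)}$ has dimension at most $n$.

Second, attaching $k$-cells does not change the cells of dimension less than $k$. Indeed, the functor that remembers only those cells has a right adjoint, which inserts a unique $k$-cell between any two parallel $(k-1)$-cells. Hence that functor preserves colimits and inverts $\partial\D^k\to\D^k$. It follows that $\sk_nF=F^{(n)}$. It also follows that a finite sequence of attachments can be reordered by dimension, so that it yields a free object if it starts from one.

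\subsection{The folk model structure}
The category $\Cat p$ has a combinatorial model structure whose weak equivalences and fibrations are those of the folk model structure on $\omega$-categories \cite{LMW}. This is proved in \cite{AM} for $p=0$; for general $p$ see \cite[Section~2.1]{GM} and \cite{Book}. All objects are fibrant, and the maps $\partial\D^k\to\D^k$ generate the cofibrations. Working one dimension at a time, one constructs a trivial fibration from a free object onto any given object. Thus the cofibrant objects are the retracts of the free ones.

An $\omega$-functor that is bijective on objects and a weak equivalence on each hom is a weak equivalence. Between $\omega$-groupoids, the weak equivalences are the maps inducing bijections on $\pi_0$ and on all homotopy groups \cite{AM}.

\begin{theorem}[M\'etayer \cite{Met}]\label{thm:metayer}
Every cofibrant object of $\Cat\omega$ is free.
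\end{theorem}

The \emph{equivalences} in an $\omega$-category form the largest class of cells of positive dimension with the following property: for each $k$-cell $u\colon x\to y$ in the class there is a $k$-cell $v\colon y\to x$, together with cells $u*_{k-1}v\to\id_x$ and $v*_{k-1}u\to\id_y$ in the class. Invertible cells are equivalences. By \emph{inverse data} for a $k$-cell $u\colon x\to y$ we mean two $k$-cells $v,w\colon y\to x$ and two equivalences $u*_{k-1}v\to\id_x$ and $w*_{k-1}u\to\id_y$.

\begin{theorem}[{\cite[Theorem~6.2.6, Propositions~3.3.1 and~4.4.2]{FHM}}]\label{thm:FHM}
Let $f\colon X\to Y$ be an $\omega$-functor.
\begin{enumerate}
\item The map $f$ is a folk fibration if and only if, for each cell $x$ of $X$, each equivalence with source $fx$ is the image of an equivalence with source $x$.
\item A cell admitting inverse data is an equivalence.
\item If $f$ is a folk fibration and $u$ is an equivalence in $X$, then any inverse data for $fu$ lift to inverse data for $u$.
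\end{enumerate}
\end{theorem}

\subsection{Chain complexes}
For an $\omega$-category $X$, let $\lambda X$ be the chain complex generated in degree $k$ by the classes $[x]$ of the $k$-cells, subject to $[x*_jy]=[x]+[y]$. The differential takes $u\colon x\to y$ to $[y]-[x]$. Identities have class zero. The functor $\lambda$ has a right adjoint $\nu$, which takes values in $\omega$-groupoids; see \cite{Ste,Book}. For $k\ge1$, the $k$-cells of $\nu M$ with a given source correspond naturally to the elements of $M_k$.

We need the version with a group. Regard a group $G$ as a groupoid with one object, and let $EG\to G$ be its universal cover. For $q\colon X\to G$ in $\Cat p$, put
\[
C(X)=\lambda(X\times_GEG),
\]
a complex of $\Z[G]$-modules. For a cell $x$ of $X$, let $[x]$ now denote the class of the lift whose $0$-source lies over the object $1$ of $EG$. Then $[x*_0y]=[x]+q(x)[y]$, where $q(x)\in G$ is the element below $x$, and the other compositions remain additive.

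\begin{lemma}\label{lem:chains}
The functor $C$ from $\Cat p/G$ to non-negatively graded complexes of $\Z[G]$-modules is left Quillen for the projective model structure. If $F$ is free, then the classes of its generators of dimension $k$ form a basis of $C(F)_k$.
\end{lemma}

\begin{proof}
The right adjoint is $M\mapsto(\nu M\times EG)/G$, because maps from $X$ to this object over $G$ correspond to equivariant maps $X\times_GEG\to\nu M$. Any map $\D^k\to G$ lifts to $EG$, so $C$ sends $\partial\D^k\to\D^k$ to $\Z[G]\otimes\lambda(\partial\D^k\to\D^k)$. This map does not depend on $p$, since $\nu$ takes values in $\omega$-groupoids. It is injective, and its cokernel is $\Z[G]$ in degree $k$. This gives the second assertion and shows that $C$ preserves cofibrations.

If $M\to M'$ is surjective in positive degrees, then cells of positive dimension lift along $\nu M\to\nu M'$ with prescribed source. So the right adjoint preserves fibrations by Theorem~\ref{thm:FHM}(1).
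\end{proof}

\subsection{Two-dimensional complexes}\label{subsec:two}
A CW complex $N$ of dimension at most $2$ has a \emph{Whitehead $2$-groupoid} $\Pi N$, which is functorial for cellular maps \cite{MS,BHS}. Its objects are the vertices, its $1$-cells are the homotopy classes of paths in the $1$-skeleton, and its $2$-cells are the classes of homotopies in $N$ between such paths. It has the same $\pi_0$, $\pi_1$ and $\pi_2$ as $N$.

By Whitehead's theorem on free crossed modules \cite{Whi}, the $\omega$-groupoid $\Pi N$ is free on the cells of $N$. Conversely, any $\omega$-groupoid obtained from $\Pi N$ by attaching cells of dimension at most $2$ is of the form $\Pi N'$, for a complex $N'\supseteq N$ with the corresponding new cells. The complex $\lambda\Pi N$ is the cellular chain complex of $N$, and $z\mapsto[z]$ is the Hurewicz map on $\pi_2$.

\section{Replacing a single hom}\label{sec:hom}

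Let $p$ be finite. The \emph{suspension} $\Sigma Y\in\Cat{p+1}$ of $Y\in\Cat p$ has two objects $0$ and $1$, the hom $\Sigma Y(0,1)=Y$, and no other non-identity cells. A map out of $\Sigma Y$ is a pair of objects together with a map from $Y$ to their hom. Hence attaching a $k$-cell to $Y$ has the effect of attaching a $(k+1)$-cell to $\Sigma Y$. In this section we consider a relative form of this construction.

\subsection{The construction}\label{subsec:construction}
Fix a free object $A\in\Cat{p+1}$ and distinct objects $0,1$ of $A$ satisfying the following conditions.
\begin{itemize}
\item[(A1)] We have $A(0,0)=A(1,1)=\pt$, and $A(x,0)=A(1,y)=\emptyset$ for $x\ne0$ and $y\ne1$.
\item[(A2)] No generator of $A$ lies in $A(0,1)$.
\end{itemize}
Put $L=A(0,1)$.

\begin{definition}
Given a map $L\to Y$ in $\Cat p$, let $A[Y]$ have the same objects and homs as $A$, except that $A[Y](0,1)=Y$. Composites landing in this hom are formed in $A$ and then mapped to $Y$.
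\end{definition}

This is well defined because, by (A1), a cell of $A[Y](0,1)$ can be composed along an object only with identities. A map out of $A[Y]$ is a map out of $A$ together with an extension from $L$ to $Y$, so
\begin{equation}\label{eq:pushout}
A[Y]=A\amalg_{\Sigma L}\Sigma Y .
\end{equation}
If $A$ is discrete on $\{0,1\}$, then $L=\emptyset$ and $A[Y]=\Sigma Y$.

\subsection{Recovering the hom from a free replacement}
A free object weakly equivalent to $A[Y]$ need not contain $A$, and need not have the same objects. The next result shows that it nevertheless yields a cell structure relative to $L$.

\begin{proposition}\label{prop:extract}
Suppose that $A[Y]$ is cofibrant and weakly equivalent to a free object $F$. Then $Y$ is weakly equivalent to an object obtained from $L$ by attaching, for $k=1,2,\dots$ in turn, a family of $(k-1)$-cells indexed by some of the $k$-dimensional generators of $F$.
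\end{proposition}

\begin{proof}
Consider the functor
\[
A[-]\colon L/\Cat p\to\Cat{p+1}/A[\pt].
\]
A $k$-cell of $A[\pt]$ has exactly one lift to $A[Y']$ if it lies outside the hom from $0$ to $1$. Otherwise its lifts are the $(k-1)$-cells of $Y'$. So $A[-]$ preserves limits and filtered colimits, and has a left adjoint $H$.

The same description computes $H$ on a map $\partial\D^k\to\D^k$ over $A[\pt]$. The result is the identity of $L$ in the first case, and $L\amalg\partial\D^{k-1}\to L\amalg\D^{k-1}$ in the second. Thus $H$ preserves cofibrations, and for any map $F\to A[\pt]$ the object $HF$ has the form described in the statement.

We check that $A[-]$ preserves fibrations, using Theorem~\ref{thm:FHM}(1). A cell of dimension at least $2$ is an equivalence if and only if it is one in its hom, so such equivalences lift. If a $1$-cell $x\to y$ is an equivalence, then by (A1) the set $\{x,y\}$ is not $\{0,1\}$. The homs between $x$ and $y$ are then unaffected by the construction, so the unique lift of this cell is an equivalence. Hence $H$ is left Quillen.

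By (A2), there is only one map $A\to A[Y']$ over $A[\pt]$. Together with \eqref{eq:pushout}, this shows that $A[-]$ is fully faithful, so $H(A[Y])\cong Y$.

Since $F$ is cofibrant and $A[Y]$ is fibrant, there is a weak equivalence $F\to A[Y]$. We use it to place $F$ over $A[\pt]$. Both objects are cofibrant, so $HF\to Y$ is a weak equivalence.
\end{proof}

\begin{corollary}\label{cor:suspension}
Let $Y\in\Cat p$ be a retract of a finite free object of dimension at most $n$. Then $\Sigma Y\in\Cat{p+1}$ is a retract of a finite free object of dimension at most $n+1$. Moreover:
\begin{enumerate}
\item if $\Sigma Y$ is weakly equivalent to a finite free object, then so is $Y$;
\item if $\Sigma Y$ is weakly equivalent to a free object of dimension at most $m+1$, then $Y$ is weakly equivalent to a free object of dimension at most $m$.
\end{enumerate}
\end{corollary}

\begin{proof}
The first assertion holds because $\Sigma$ preserves retracts and cell attachments. For the rest, apply Proposition~\ref{prop:extract} with $A$ discrete. In (2) we use that a free object of dimension at most $m+1$ has no generators of higher dimension, by Lemma~\ref{lem:chains} with $G$ trivial.
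\end{proof}

\section{Retracts of free \texorpdfstring{$(\omega,p)$}{(omega,p)}-categories}\label{sec:retracts}

In this section we construct cofibrant objects that are not free, in the lowest dimension where this is possible.

\subsection{An example from a projective module}
Let $G$ be the cyclic group of order $23$, with generator $g$. By a theorem of Rim \cite{Rim}, the reduced projective class group $\widetilde K_0(\Z[G])$ is isomorphic to the ideal class group of $\Z[\zeta_{23}]$, which has order $3$. Fix an idempotent $m\times m$ matrix $(e_{ij})$ over $\Z[G]$ whose rows span a projective module $Q$ with non-zero class.

Let $p\in\{0,1\}$. Let $F\in\Cat p$ be free on one object, one $1$-cell $a$, and $2$-cells
\[
\rho\colon a^{23}\to1,\qquad\gamma_1,\dots,\gamma_m\colon1\to1 .
\]
Here $1$ is the identity $1$-cell and juxtaposition stands for $*_0$. We place $F$ over $G$ by sending $a$ to $g$. Let $\Gamma$ be the set of all $2$-cells $1\to1$ of $F$. It is a group since $p\le1$, and it is abelian by the Eckmann--Hilton argument.

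\begin{lemma}\label{lem:module}
The formula $g\cdot\gamma=\rho^{-1}*_1(a\gamma a^{22})*_1\rho$ makes $\Gamma$ a $\Z[G]$-module, and the map $\Gamma\to C(F)_2$ given by $\gamma\mapsto[\gamma]$ is $\Z[G]$-linear.
\end{lemma}

\begin{proof}
For $1$-cells $u,v$ and a $2$-cell $\theta\colon uv\to1$, define an endomorphism of $\Gamma$ by
\[
\tau_{u,v}(\gamma)=\theta^{-1}*_1(u\gamma v)*_1\theta .
\]
Two choices of $\theta$ differ by an element of the abelian group $\Gamma$, so $\tau_{u,v}$ is independent of $\theta$. It follows that $\tau_{u,v}\tau_{u',v'}=\tau_{uu',v'v}$. If there are $2$-cells $\theta_1\colon u\to1$ and $\theta_2\colon v\to1$, we can take $\theta=\theta_1*_0\theta_2$, and the interchange law shows that $\tau_{u,v}$ is the identity. Hence the $23$rd power of $\tau_{a,a^{22}}$ is the identity, which gives the module structure. Finally, $[g\cdot\gamma]=-[\rho]+g[\gamma]+[\rho]=g[\gamma]$.
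\end{proof}

\begin{theorem}\label{thm:finite}
For each finite $p$, there is a retract of a finite free $(\omega,p)$-category of dimension at most $\max(p,1)+1$ that is neither free nor weakly equivalent to a finite free object.
\end{theorem}

\begin{proof}
Suppose first that $p\le1$. Let $h\colon F\to F$ fix $a$ and $\rho$, and send $\gamma_i$ to $\sum_je_{ij}\gamma_j\in\Gamma$. It is a map over $G$. It acts $\Z[G]$-linearly on $\Gamma$ because it fixes $a$ and $\rho$, and therefore $h^2=h$.

Let $X$ be the image of $h$. Then $C(X)$ is the image of $C(h)$. By Lemmas~\ref{lem:chains} and~\ref{lem:module}, its non-zero terms are
\[
C(X)_0\cong\Z[G],\qquad C(X)_1\cong\Z[G],\qquad C(X)_2\cong\Z[G]\oplus Q .
\]
Suppose that $X$ is weakly equivalent to a finite free object $F'$. Choose a weak equivalence $F'\to X$, and use it to place $F'$ over $G$. Then $C(F')\to C(X)$ is a quasi-isomorphism of bounded complexes of finitely generated projective modules. The two complexes therefore have the same Euler characteristic in $\widetilde K_0(\Z[G])$. These characteristics are $0$ and $[Q]$, which is a contradiction.

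For $p\ge2$, take the $(p-1)$-fold suspension of the example for $p=1$. By Corollary~\ref{cor:suspension}, it is a retract of the required kind and is not weakly equivalent to a finite free object.

It remains to see that none of these objects is free. The total chain group $\bigoplus_k(\lambda X)_k$ of a retract $X$ of a finite free object is finitely generated. So if $X$ were free, it would be finite free by Lemma~\ref{lem:chains}.
\end{proof}

\subsection{The classification}

\begin{theorem}\label{thm:classification}
Let $0\le n,p\le\omega$. The cofibrant $(\omega,p)$-categories of dimension at most $n$ are all free if and only if $n\le\max(p,1)$.
\end{theorem}

\begin{proof}
The condition is necessary by Theorem~\ref{thm:finite}. For the converse, the case $n=p=\omega$ is Theorem~\ref{thm:metayer}, so we may assume that $n$ is finite. Let $X$ have dimension at most $n$ and be a retract of a free object $F$. Applying $\sk_n$, we see that $X$ is a retract of $F^{(n)}$.

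Suppose that $n\le p$. The objects of dimension at most $n$ are then the same in $\Cat p$ and in $\Cat\omega$. So are their colimits, and so are the maps $\partial\D^k\to\D^k$ for $k\le n$. A free object of dimension at most $n$ has no generators of higher dimension, so freeness has the same meaning in both categories for these objects. Thus $X$ is free by Theorem~\ref{thm:metayer}.

The only other case is $p=0$ and $n=1$. Here $X$ is a subgroupoid of a free groupoid, so it is free by the Nielsen--Schreier theorem.
\end{proof}

\section{Cofibrant resolutions of posets}\label{sec:poset}

We now construct a cofibrant object whose dimension is smaller than that of any free replacement. Let $K$ be a finite $2$-dimensional simplicial complex homotopy equivalent to the presentation complex of
\[
\pi=\langle\,s,t\mid(st)^2=s^3,\ s^3=t^5\,\rangle .
\]
The group $\pi$ is the binary icosahedral group, of order $120$. The matrix of exponent sums has determinant $\pm1$, so $K$ is acyclic. Let $P$ be the poset of non-empty faces of $K$, with a least element $0$ and a greatest element $1$ adjoined. We call a pair $x<y$ in $P$ \emph{proper} if it is not the pair $0<1$.

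\subsection{Resolving the proper pairs}
We use the cubes of the Boardman--Vogt construction \cite{BV}. For $x<y$, let $P_{xy}=\{z\mid x<z<y\}$. Let $T(x,y)$ be the cubical complex of functions $P_{xy}\to[0,1]$ whose support is a chain. It is contractible, and it is a point if $P_{xy}$ is empty. Inserting the value $1$ at $y$ defines associative cellular maps
\[
T(x,y)\times T(y,z)\to T(x,z).
\]
For a non-empty chain $c=\{z_1<\dots<z_r\}$ in $P_{xy}$, these maps identify
\[
T_c=T(x,z_1)\times T(z_1,z_2)\times\dots\times T(z_r,y)
\]
with the subcomplex of functions equal to $1$ on $c$. Let $\partial T(x,y)$ be the union of the $T_c$. Rescaling gives a homeomorphism from $\partial T(x,y)$ to the order complex of $P_{xy}$. In particular, $\partial T(0,1)$ is homeomorphic to $K$.

\begin{proposition}\label{prop:proper}
There is a finite free $(\omega,1)$-category $A$ of dimension at most $3$, with $P$ as its set of objects, such that:
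\begin{enumerate}
\item $A(x,x)=\pt$, and $A(x,y)=\emptyset$ unless $x\le y$;
\item $A(x,y)\to\pt$ is a weak equivalence for each proper pair $x<y$;
\item no generator of $A$ lies in $A(0,1)$;
\item $A(0,1)\cong\Pi N$ for a finite acyclic $2$-complex $N$ with fundamental group $\pi$.
\end{enumerate}
\end{proposition}

\begin{proof}
We take (1) as a definition. If $x<y$ is proper, then chains in $P_{xy}$ have at most two elements. So $T(x,y)$ has dimension at most $2$, and each $T_c$ has at most one factor that is not a point. We can therefore set $A(x,y)=\Pi T(x,y)$ for proper pairs, with the compositions landing in these homs induced by those of $T$. This gives (2).

For any $x<y$ and any non-empty chain $c=\{z_1<\dots<z_r\}$ in $P_{xy}$, put
\[
A_c=A(x,z_1)\times\dots\times A(z_r,y),\qquad L_{xy}=\colim_cA_c .
\]
The colimit is taken in $\Cat0$, along the composition maps $A_{c'}\to A_c$ for $c'\supseteq c$. We complete the definition of $A$ by setting $A(0,1)=L_{01}$, with the legs of the colimit as compositions.

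The projections give maps $\Pi T_c\to A_c$, natural in $c$. We also have
\[
\colim_c\Pi T_c=\Pi\,\partial T(x,y),
\]
because the $T_c$ are the non-empty intersections of the subcomplexes $T_{\{z\}}$, which cover $\partial T(x,y)$, and all these $\omega$-groupoids are free on the cells. For a proper pair, each $\Pi T_c\to A_c$ is invertible. Thus $A(x,y)$ is obtained from $L_{xy}=\Pi\,\partial T(x,y)$ by attaching finitely many cells of dimension at most $2$.

To give a map $f\colon A\to Z$ in $\Cat1$, one first chooses the images of the objects. One then takes the pairs $x<y$ in order of increasing size of $P_{xy}$, and extends to $A(x,y)$ the map $L_{xy}\to Z(fx,fy)$ determined by the earlier choices. For a proper pair, this is a finite sequence of choices of cells of $Z$, of dimension at most $3$ and with prescribed boundaries. For the pair $0<1$ there is no choice to make. By the Yoneda lemma, $A$ is obtained by the corresponding sequence of attachments. So it is finite free of dimension at most $3$, and (3) holds.

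It remains to identify $L_{01}$. For a chain $c$ in $P_{01}$, the map $\Pi T_c\to A_c$ is invertible unless $c=\{e\}$ for an edge $e$ of $K$. No non-identity map of the diagram starts at such a chain, so $L_{01}$ is the pushout of
\[
\coprod_eA_{\{e\}}\longleftarrow\coprod_e\Pi T_{\{e\}}\longrightarrow\Pi\,\partial T(0,1).
\]
The complexes $T(0,e)$ and $T(e,1)$ are finite trees. Hence $A_{\{e\}}$ is a finite contractible groupoid, and so it is free on a tree. The left-hand map is therefore a weak equivalence between cofibrant objects. The subcomplexes $T_{\{e\}}$ are pairwise disjoint, since distinct edges are incomparable. So the right-hand map attaches finitely many cells of dimension at most $2$.

It follows that $L_{01}\cong\Pi N$ for a finite $2$-complex $N$, and that $\Pi\,\partial T(0,1)\to\Pi N$ is a weak equivalence. This map induces an isomorphism on fundamental groups and, by Lemma~\ref{lem:chains}, on homology. This proves (4).
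\end{proof}

By (1) and (3), the construction of Subsection~\ref{subsec:construction} applies to $A$, with $L=\Pi N$.

\subsection{Filling the remaining hom}
The next two lemmas show that $\Pi N$ can be made contractible in dimension $2$ if retracts are allowed, and not otherwise.

\begin{lemma}\label{lem:plus}
There are an $\omega$-groupoid $Y$, obtained from $\Pi N$ by attaching finitely many $2$-cells, and a retract $Y^+$ of $Y$ under $\Pi N$ such that $Y^+\to\pt$ is a weak equivalence.
\end{lemma}

\begin{proof}
Choose a vertex $b$ and $1$-cells $w_1,\dots,w_r\colon b\to b$ generating $\pi$. Attach $2$-cells $\varepsilon_i\colon w_i\to\id_b$ to obtain $Y=\Pi N'$. The complex $N'$ is simply connected and $N$ is acyclic, so both maps in
\begin{equation}\label{eq:hurewicz}
\pi_2(Y,b)\to H_2(N')\to H_2(N',N)=(\lambda Y/\lambda\Pi N)_2=\bigoplus_i\Z[\varepsilon_i]
\end{equation}
are isomorphisms. Let $z_i\colon\id_b\to\id_b$ be the $2$-cell corresponding to $[\varepsilon_i]$. Define an endomorphism $h$ of $Y$ under $\Pi N$ by
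\[
h(\varepsilon_i)=\varepsilon_i*_1z_i^{-1}.
\]
It induces zero on $(\lambda Y/\lambda\Pi N)_2$. The composite \eqref{eq:hurewicz} is $z\mapsto[z]$, which is natural with respect to $h$, so $h$ kills $\pi_2(Y,b)$. Since $Y$ has dimension at most $2$, each $h(z_i)$ is an identity. Hence $h^2(\varepsilon_i)=h(\varepsilon_i)$, and $h$ is idempotent.

Let $Y^+$ be its image. As a retract of $Y$, it is connected, simply connected and of dimension at most $2$. Its second homotopy group is the image of $h$ on $\pi_2(Y,b)$, which is trivial.
\end{proof}

For the second lemma we use a theorem of Gerstenhaber and Rothaus \cite{GR}: a system of $m$ equations in $m$ unknowns over a finite group has a solution in a larger group, provided that its matrix of exponent sums is non-singular. The following consequence is standard.

\begin{lemma}\label{lem:GR}
No CW complex $N''\supseteq N$ of dimension at most $2$ is contractible.
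\end{lemma}

\begin{proof}
Suppose that $N''$ is contractible. Since $H_1(N)=0$, we have $H_2(N'',N)=0$. Extend a maximal tree of $N$ to one of $N''$. Then $\pi_1(N'')$ is obtained from $\pi$ by adding an unknown for each new edge outside the tree, and an equation for each new $2$-cell. The vanishing of $H_2(N'',N)$ says that the exponent vectors of these equations are linearly independent.

As $\pi_1(N'')$ is trivial, finitely many of the equations, say $m$, force a non-trivial element of $\pi$ to be trivial. Choose $m$ unknowns giving a non-singular minor, and set the others equal to $1$. The resulting system has a solution in a group containing $\pi$, which is a contradiction.
\end{proof}

\subsection{The gap in dimension}

\begin{theorem}\label{thm:gap}
There is a weak equivalence $X\to P$ in $\Cat1$ such that $X$ is a retract of a finite free object of dimension at most $3$. No free $(\omega,1)$-category of dimension at most $3$ is weakly equivalent to $P$.

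More generally, for $1\le p<\omega$ the finite $p$-category $\Sigma^{p-1}P$ is weakly equivalent in $\Cat p$ to a cofibrant object of dimension at most $p+2$, but not to a free one.
\end{theorem}

\begin{proof}
Let $X=A[Y^+]$. It is a retract of $A[Y]$, which by \eqref{eq:pushout} is obtained from $A$ by attaching finitely many $3$-cells. The map $X\to P$ is bijective on objects. It is a weak equivalence on each hom by Proposition~\ref{prop:proper} and Lemma~\ref{lem:plus}, so it is a weak equivalence.

Suppose that $X$ is weakly equivalent to a free object of dimension at most $3$. By Proposition~\ref{prop:extract}, the $\omega$-groupoid $Y^+$ is weakly equivalent to one obtained from $\Pi N$ by attaching cells of dimension at most $2$. The latter is $\Pi N''$ for a $2$-complex $N''\supseteq N$. Then $N''$ is connected and has trivial $\pi_1$ and $\pi_2$, so it is contractible. This contradicts Lemma~\ref{lem:GR}.

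The last assertion follows by applying Corollary~\ref{cor:suspension} repeatedly, starting from $X$.
\end{proof}

\section{Free replacements in one more dimension}\label{sec:bound}

We finish by showing that the gap in Theorem~\ref{thm:gap} is the largest possible. The proof is the classical telescope argument for dominated complexes. To control the dimension of the telescope we need cylinders of bounded dimension. Throughout this section $p$ is finite.

\subsection{Finite walking equivalences}
We truncate the walking equivalence with separate left and right inverses of \cite{OR,HLOR,FHM}.

\begin{definition}
For $k\ge1$, define $E^k\in\Cat p$ as follows. Start from $\D^k$ and mark its generating $k$-cell. Then, for $j=k,\dots,p$ in turn and for each marked $j$-cell $u\colon x\to y$, attach two $j$-cells $v,w\colon y\to x$ and two marked $(j+1)$-cells
\[
u*_{j-1}v\to\id_x,\qquad w*_{j-1}u\to\id_y .
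\]
If $k>p$, nothing is attached.
\end{definition}

Thus $E^k$ is obtained from $\partial\D^k$ by attaching finitely many cells of dimension at most $\max(k,p+1)$. Sending all of them to identities extends the fold map $\partial\D^k\to\D^{k-1}$ to a map $E^k\to\D^{k-1}$.

\begin{lemma}\label{lem:E}
The map $E^k\to\D^{k-1}$ is a weak equivalence.
\end{lemma}

\begin{proof}
The source of the first marked cell defines a section $\D^{k-1}\to E^k$. It is enough to show that this section has the left lifting property against any fibration $f\colon X\to Y$ in $\Cat p$.

A map $E^k\to Y$ sends each marked cell to an equivalence. This is clear above dimension $p$, and it follows in the other dimensions by descending induction from Theorem~\ref{thm:FHM}(2). Given a lifting problem, we lift the first marked cell to an equivalence with the required source by Theorem~\ref{thm:FHM}(1). We then lift the attached cells in order by Theorem~\ref{thm:FHM}(3). At each step the marked cells lift to equivalences, so the process can continue.
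\end{proof}

\subsection{The telescope}
Let $\mathcal C$ be the underlying $\infty$-category of $\Cat p$. It is cocomplete. The functor $\Cat p\to\mathcal C$ preserves coproducts of cofibrant objects, and pushouts of cofibrant objects along cofibrations \cite[Chapter~7]{Cis}.

Call a morphism of $\mathcal C$ \emph{$m$-cellular} if it is a finite composite of pushouts of coproducts of maps $\partial\D^k\to\D^k$ with $k\le m$. Equivalences of $\mathcal C$ are included, as pushouts of the empty coproduct.

\begin{lemma}\label{lem:codiagonal}
If $n\ge p$ and $U\to V$ is $n$-cellular, then the codiagonal $V\amalg_UV\to V$ is $(n+1)$-cellular.
\end{lemma}

\begin{proof}
The codiagonal of $\partial\D^k\to\D^k$ is the fold map $\partial\D^{k+1}\to\D^k$. By Lemma~\ref{lem:E} it is equivalent to $\partial\D^{k+1}\to E^{k+1}$, which is $(n+1)$-cellular for $k\le n$. The claim follows for coproducts of these maps, since only finitely many values of $k$ occur.

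The codiagonal of a pushout of a map is a pushout of its codiagonal. Finally, for a composite $U\to V\to W$ the codiagonal factors as
\[
W\amalg_UW\to W\amalg_VW\to W,
\]
and the first map is a pushout of $V\amalg_UV\to V$.
\end{proof}

\begin{theorem}\label{thm:bound}
Let $n$ be finite. Every cofibrant $(\omega,p)$-category of dimension at most $n$ is weakly equivalent to a free one of dimension at most $n+1$. For $p\ge1$ and $n=p+2$, this bound cannot be lowered.
\end{theorem}

\begin{proof}
The second assertion is Theorem~\ref{thm:gap}. For the first, we may assume that $n\ge p$ by Theorem~\ref{thm:classification}. As in the proof of that theorem, the given object $X$ is a retract of a free object $F$ of dimension at most $n$. Let $h\colon F\to F$ be the associated idempotent.

The sequence $X\to F\to X\to F\to\cdots$ has two cofinal subsequences: the constant sequence at $X$, and $F\xrightarrow{h}F\xrightarrow{h}\cdots$. So $X$ is the colimit of the latter in $\mathcal C$. Equivalently, $X$ is the pushout in $\mathcal C$ of
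\[
\coprod_{j\in\N}F\longleftarrow\coprod_{j\in\N}(F\amalg F)\longrightarrow\coprod_{j\in\N}F .
\]
Here the right-hand map is the coproduct of the codiagonals. The left-hand map sends the two copies of $F$ with index $j$ to the summands $j$ and $j+1$, by the identity and by $h$ respectively. The right-hand map is $(n+1)$-cellular by Lemma~\ref{lem:codiagonal}, and $\emptyset\to\coprod_jF$ is $n$-cellular. Hence $\emptyset\to X$ is $(n+1)$-cellular.

We realise this cellular decomposition in $\Cat p$ one step at a time. Each attaching map has cofibrant source and fibrant target, so it is represented by an $\omega$-functor. The pushout along that $\omega$-functor computes the pushout in $\mathcal C$. After finitely many steps we obtain a free object of dimension at most $n+1$ that is weakly equivalent to $X$.
\end{proof}

\end{document}
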